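\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}

\title{Optimal Gaussian Approximation of Random Young Diagrams\\ in an Arbitrary Box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We couple the boundary of a random Young diagram in an $a\times b$ box, weighted by $q^{\mathrm{area}}$, with a rescaled Ornstein--Uhlenbeck bridge around the limit shape. The error at each point is logarithmic in the variance at that point, with exponential tails. The constants are absolute, and nothing is assumed on $a$, $b$ or $q$. The same holds for uniform diagrams of any prescribed area, with the bridge conditioned accordingly, and for unconfined diagrams. No Gaussian process achieves an error of smaller order.
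\end{abstract}

\section*{Introduction}

A \emph{partition} $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ is drawn as its \emph{Young diagram}, whose columns have heights $\lambda_1,\lambda_2,\dots$ and whose \emph{area} is $|\lambda|=\sum\lambda_i$. The diagrams contained in the box $[0,a]\times[0,b]$ carry two natural laws. The \emph{grand-canonical} one is proportional to $q^{|\lambda|}$, and the \emph{microcanonical} one is uniform on the diagrams of a given area $N$.

Beltoft, Boutillier and Enriquez \cite{BBE} studied the first law when the box grows with a limiting aspect ratio and $(a+b)\log q$ is fixed. Their main theorem says that the fluctuations of the boundary $X$ around its limit shape $L$ converge weakly to an Ornstein--Uhlenbeck bridge multiplied by an explicit function.

We replace this limit theorem by an inequality which holds for both laws and for all values of the parameters. Theorem~\ref{thm:main} couples $X$ with an explicit Gaussian process $G$ so that
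\[
 \pr\Big(\exists t:\ |X(t)-L(t)-G(t)|>C\log\big(2+\Var G(t)\big)+x\Big)\le Ce^{-cx},
\]
with absolute constants. The largest variance is of order
\[
 V\asymp\min\big(a,b,1/|\log q|\big),\qquad\text{respectively}\qquad V\asymp\min\big(a,b,\sqrt N,\sqrt{ab-N}\big).
\]
Fluctuations of size $\sqrt V$ are thus described up to an error $\log V$. Theorem~\ref{thm:lower} shows that this order cannot be improved, even by using another Gaussian process. (We do not determine the best constant.) We deduce the exact rate of convergence in the theorem of \cite{BBE}, a necessary and sufficient condition for Gaussian fluctuations, and a Gumbel law for the largest standardized deviation from the limit shape.

For the limit shapes see Vershik \cite{Vershik} and F.~Petrov \cite{FPetrov}. Weak convergence of the fluctuations is known in several regimes besides that of \cite{BBE}. Dobrushin and Hryniv \cite{DH} treated random walks conditioned on a macroscopic area, Pittel \cite{Pittel} unconfined partitions of $N$, and Vershik and Yakubovich \cite{VY} partitions with a given number of summands. Labb\'e \cite{Labbe} treated square boxes with $|\log q|$ of the order of any negative power of the side. Logarithmic couplings, in the sense of Koml\'os, Major and Tusn\'ady \cite{KMT}, are known for bridges with identically distributed steps \cite{LTF,Chatterjee,DW}. They cover the grand-canonical law with $q=1$, with constants depending on the aspect ratio. We know of no such coupling for $q\neq1$ in a box, nor for a prescribed area, even without a box.

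The proof follows the dyadic scheme of \cite{KMT}. It uses blocks of comparable variance, as in Sakhanenko \cite{Sakhanenko}, and conditional quantile transforms, as in Einmahl \cite{Einmahl} and Zaitsev \cite{Zaitsev}. The local form of the error is modelled on Mason and van Zwet \cite{MvZ}. Writing the diagram as a conditioned product measure is classical \cite{Fristedt,DH,Labbe}, and Melczer, Panova and Pemantle \cite{MPP} combined it with a bivariate local limit theorem to count diagrams when $a\asymp b\asymp\sqrt N$. The work here consists in carrying the area through every level of the scheme, with estimates that depend on the variance of a block and not on its length, which may be arbitrarily larger.

Sections~\ref{sec:model} and~\ref{sec:shape} define $X$, $L$ and $G$. Section~\ref{sec:indep} introduces the product measure, and Section~\ref{sec:local} gives the local estimates. The two main theorems and their corollaries are in Section~\ref{sec:fluct}, and Section~\ref{sec:unbounded} removes the box. A lemma on quantile couplings is proved in the appendix.

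\section{Description of the model}\label{sec:model}

Fix integers $a,b\ge1$ and put $J=[-a,b]$. The map $(x,y)\mapsto(y-x,x+y)$ turns the boundary of a diagram $\lambda$ into the graph of a function $X$ on $J$, with slopes $\pm1$, $X(-a)=a$ and $X(b)=b$. We call the half-integers of $J$ \emph{sites}. Let $\eta=(1+X')/2$, and let $\eta_j\in\{0,1\}$ be its value on the unit interval centred at the site $j$. Adding a square to $\lambda$ moves an up-step one site to the left, so
\begin{equation}\label{eq:constraints}
 X(t)=-t+2\int_{-a}^t\eta,\qquad \sum_j\eta_j=b,\qquad\sum_jj\eta_j=\frac{b^2}2-|\lambda| .
\end{equation}
The two ensembles are treated together, and $d$ denotes the number of constraints:
\begin{itemize}
\item $d=1$: $\pr(\lambda)$ is proportional to $q^{|\lambda|}$, where $q>0$;
\item $d=2$: $\pr$ is uniform on $\{|\lambda|=N\}$, where $N$ is an integer with $0<N<ab$.
\end{itemize}
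The letters $c,C$ denote positive absolute constants which may change from line to line. The constants implied by $O(\cdot)$ and $\asymp$ are absolute too.

\section{Limit shape}\label{sec:shape}

For $\beta\in\mathbb R$ and $q=e^{-\beta}$, set
\[
 \alpha=\log\frac{1-q^b}{1-q^a},\qquad h(t)=\alpha+\beta t,\qquad p=\frac1{1+e^{-h}},\qquad v=p(1-p)=\frac1{4\cosh^2(h/2)} .
\]
Formulas at $\beta=0$ are understood by continuity. The choice of $\alpha$ gives $\int_Jp=b$. Define
\begin{gather*}
 L(t)=-t+2\int_{-a}^tp,\qquad V=\int_Jv=\frac{(1-q^a)(1-q^b)}{\beta(1-q^{a+b})},\\
 u(t)=\frac1V\int_{-a}^tv,\qquad\sigma^2(t)=V\min\big(u(t),1-u(t)\big).
\end{gather*}
In the original coordinates, the graph of $L$ is the curve
\[
 F_a(x)+F_b(y)=1,\qquad\text{where }F_a(x)=\frac{1-q^x}{1-q^a};
\]
indeed $F_b(y)=u(t)$ and $F_a(x)=1-u(t)$ along it. The area below this curve is $\cN(\beta)=b^2/2-\int_Jtp(t)\,dt$. Differentiating $\int_Jp=b$ in $\beta$ gives $\int_J(\alpha'+t)v=0$, hence $\cN'=-\int_J(\alpha'+t)^2v<0$. So $\cN$ decreases from $ab$ to $0$.

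When $d=1$ we take $\beta=-\log q$. When $d=2$ we define $\beta$ by $\cN(\beta)=N$. Replacing a diagram by its complement in the box reverses $J$ and changes $\beta$ into $-\beta$.

\begin{lem}\label{lem:V}
$V\asymp\min(a,b,1/|\beta|)\asymp\min\big(a,b,\sqrt{\cN(\beta)},\sqrt{ab-\cN(\beta)}\big)$.
\end{lem}

\begin{proof}
By symmetry and continuity we may take $\beta>0$, so that $\cN\le ab/2$. The first relation follows from $1-q^a\asymp\min(1,\beta a)$. The function $F_a$ is a concave distribution function on $[0,a]$, whose median $m_a$ and mean are both of order $\min(a,1/\beta)$. The region below the curve contains $[0,m_a]\times[0,m_b]$. By concavity, its points with $y>m_b$ satisfy $x\le2m_a(1-F_b(y))$, and symmetrically for $x>m_a$. Hence $\cN\asymp\min(a,1/\beta)\min(b,1/\beta)$. The second relation follows by comparing $1/\beta$ with $\min(a,b)$.
\end{proof}

We now define the Gaussian process. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and norm of $L^2(J,v\,dt)$. A \emph{block} is an interval $I$ with integer endpoints. Let $\cA_I$ be the space of functions which are polynomials of degree less than $d$ on $I$ and vanish elsewhere, and let $\Pi_I$ be the orthogonal projection onto $\cA_I$. Let $W(f)=\int f\sqrt v\,dB$, with $B$ a Brownian motion, be the isonormal process on $L^2(J,v\,dt)$. With $\chi_t=\one_{[-a,t]}$, put
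\[
 G(t)=2W(\chi_t-\Pi_J\chi_t).
\]
If $d=1$, then $G(t)=2\sqrt V\,B^0(u(t))$ for a standard Brownian bridge $B^0$. Equivalently, $\cosh(h(t)/2)\,G(t)$ is the Ornstein--Uhlenbeck bridge on $J$ with covariance
\[
 \frac{\sinh\big(\frac\beta2(s+a)\big)\sinh\big(\frac\beta2(b-t)\big)}{\frac\beta2\sinh\big(\frac\beta2(a+b)\big)},\qquad s\le t .
\]
If $d=2$, then $G$ is the process of the case $d=1$ conditioned on $\int_JG=0$.

\section{Independent steps}\label{sec:indep}

In this section and the next, $h$ may be any affine function. Its slope is still called $\beta$, and $p$, $v$ and the scalar product are defined from it as above. Let $\Q=\Q_h$ be the law under which the $\eta_j$ are independent Bernoulli variables with means $p(j)$.

For a block $I$, put $V_I=\int_Iv$. Since $p'=\beta v$, we have
\begin{equation}\label{eq:beta}
 |\beta|\le1/V_I,\qquad|v'|\le|\beta|v .
\end{equation}
Let $m$ and $\ell$ be the mean and standard deviation of the probability density $v\one_I/V_I$, which is log-concave. Every log-concave density with mean $0$ and variance $1$ lies between $c\one_{[-c,c]}(x)$ and $Ce^{-c|x|}$ (see \cite[Section~5]{LV}). Therefore
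\begin{equation}\label{eq:logconc}
 c\,\frac{V_I}\ell\,\one_{\{|t-m|\le c\ell\}}\le v(t)\one_I(t)\le C\,\frac{V_I}\ell\,e^{-c|t-m|/\ell}.
\end{equation}
As $v\le1/4$, this gives $\ell\ge cV_I$. An element of $\cA_I$ has the form $\theta(t)=\omega_1+\omega_2(t-m)$ on $I$, with $\omega_2=0$ if $d=1$, and
\begin{equation}\label{eq:theta}
 \|\theta\|^2=V_I(\omega_1^2+\ell^2\omega_2^2),\qquad|\theta(t)|\le\frac{\|\theta\|}{\sqrt{V_I}}\Big(1+\frac{|t-m|}\ell\Big).
\end{equation}

\begin{lem}\label{lem:affine}
Let $\theta\in\cA_I$.
\begin{enumerate}
\item[(i)] $\int|\theta|^kv\le C\|\theta\|^kV_I^{1-k/2}$ for $1\le k\le4$.
\item[(ii)] If $S\subset I$ and $\int_Sv\ge V_I/3$, then $\|\theta\one_S\|\ge c\|\theta\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:logconc} and \eqref{eq:theta}. For (ii), normalize $\omega_1^2+\ell^2\omega_2^2=1$. It suffices to see that $\{|\theta|\le c\}$ has probability at most $1/6$ under $v\one_I/V_I$. This follows from Chebyshev's inequality if $\ell|\omega_2|\le1/10$, and from the upper bound in \eqref{eq:logconc} otherwise.
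\end{proof}

Let $T_I=\sum_{j\in I}\eta_j$ if $d=1$, and $T_I=\sum_{j\in I}(1,j)\eta_j$ if $d=2$. It takes values in the lattice $\mathbb Z$, respectively $\mathbb Z(1,\frac12)+\mathbb Z(0,1)$. Its standardized version is the element $z_I\in\cA_I$ defined by
\[
 \langle z_I,\theta\rangle=\int_I\theta\,(\eta-p)=\sum_{j\in I}\theta(j)\eta_j-\int_I\theta p,\qquad\theta\in\cA_I .
\]
The map $T_I\mapsto z_I$ extends to an affine bijection $\mathbb R^d\to\cA_I$, and we call $\cL_I$ the image of the lattice. If $V_I\ge1$, then $\cL_I$ has a fundamental cell of diameter at most $C/\sqrt{V_I}$: for $d=2$, use the basis $(1,j),(0,1)$ with $j$ a site nearest to $m$. Let $D_I^2$ be the Gram determinant of the basis $1$, respectively $(1,t)$, of $\cA_I$. Thus $D_I=\sqrt{V_I}$ if $d=1$, and $D_I=V_I\ell$ if $d=2$.

The $\Q$-probability of a configuration is proportional to $\exp\sum h(j)\eta_j$. For the function $h$ of Section~\ref{sec:shape}, \eqref{eq:constraints} therefore gives, in both ensembles,
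\begin{equation}\label{eq:cond}
 \pr=\Q(\,\cdot\mid z_J=0).
\end{equation}

Very long blocks will need separate arguments. Call $I$ \emph{sparse} if $d=2$ and $\ell>V_I^6$. If $I$ is sparse and $V_I$ is large, then $v<1/4$ on $I$ by \eqref{eq:logconc}, so $h$ has constant sign there. Using the symmetry $(\eta,h)\mapsto(1-\eta,-h)$, we shall then always assume $h<0$ on $I$. The odds $x_j=e^{h(j)}\le4v(j)$ are monotone in $j$ and satisfy
\begin{equation}\label{eq:odds}
 \max_{j\in I}x_j\le CV_I/\ell,\qquad\sum_{j\in I}x_j\le CV_I .
\end{equation}

\section{Asymptotics of local probabilities}\label{sec:local}

In this section $U=V_I$ is larger than a suitable absolute constant. We write $f_I(z)=\Q(z_I=z)$ and start with the centre of the distribution.

\begin{lem}\label{lem:centre}
If $0\in\cL_I$, then $f_I(0)=(2\pi)^{-d/2}D_I^{-1}\big(1+O(U^{-1/2})\big)$.
\end{lem}

\begin{proof}
Let $\phi(\omega)=\E_\Q\,e^{\ii\langle z_I,\theta\rangle}$, where $\theta=\omega_1+\omega_2(t-m)$. Integrating first in $\omega_1$, we see that $f_I(0)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\phi$. We cut the domain into three parts.

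\emph{Small frequencies.} By \eqref{eq:beta}, $v(t)=v(j)(1+O(1/U))$ and $p(t)-p(j)=O(v(t)/U)$ for $|t-j|\le1/2$. With Lemma~\ref{lem:affine}(i) and $\ell\ge cU$, it follows that $\langle z_I,\theta\rangle$ has mean $O(\|\theta\|/\sqrt U)$ and variance $\|\theta\|^2(1+O(1/U))$. The absolute third central moments of its summands add up to $O(\|\theta\|^3/\sqrt U)$. Esseen's lemma \cite[Chapter~V, Lemma~1]{VPetrov} states that the characteristic function of a standardized sum of independent variables with Lyapunov ratio $\delta$ is within $16\delta|s|^3e^{-s^2/3}$ of $e^{-s^2/2}$ for $|s|\le1/(4\delta)$. Hence
\[
 \big|\phi(\omega)-e^{-\|\theta\|^2/2}\big|\le CU^{-1/2}e^{-\|\theta\|^2/4}\qquad\text{for }\|\theta\|\le c\sqrt U .
\]
By \eqref{eq:theta}, this region contributes $(2\pi)^{-d/2}D_I^{-1}(1+O(U^{-1/2}))$.

\emph{Intermediate frequencies.} We always have $|\phi|\le\exp\big(-\sum_jv(j)(1-\cos\theta(j))\big)$. By \eqref{eq:logconc}, there are $n\asymp\ell$ consecutive sites with $v(j)\ge cU/\ell$, whose centre $m'$ satisfies $|m'-m|\le1$. The average of $\cos\theta(j)$ over them is
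\[
 \cos\theta(m')\cdot\frac{\sin(n\omega_2/2)}{n\sin(\omega_2/2)} .
\]
Outside the first region this is at most $1-c$. Indeed, if $\ell|\omega_2|$ exceeds a small constant, the second factor has modulus at most $1-c$. Otherwise that factor lies in $[0,1]$ and $|\omega_1|$ is bounded below, so the first factor is at most $1-c$. Thus $|\phi|\le e^{-cU}$ outside the first region, and the part of it where $|\omega_2|\le\pi U^6/\ell$ contributes $O(U^7e^{-cU}/D_I)$. This finishes the proof unless $I$ is sparse.

\emph{Large frequencies.} Let $I$ be sparse and $\pi U^6/\ell<|\omega_2|\le\pi$. The number $k=\int_Ip\ge U$ is an integer. Integration in $\omega_1$ selects the configurations with $k$ up-steps, so $|\frac1{2\pi}\int\phi\,d\omega_1|\le|e_k|$, where $e_k$ is the $k$-th elementary symmetric function of the numbers $x_je^{\ii\omega_2j}$. In terms of their power sums $P_r$,
\[
 e_k=\frac1{k!}\sum_{\tau\in\mathfrak S_k}\operatorname{sgn}(\tau)\prod_{\text{cycles }\gamma\text{ of }\tau}P_{|\gamma|} .
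\]
Summation by parts and \eqref{eq:odds} give $|P_1|\le CU/(\ell|\omega_2|)$. For $r\ge2$ we have $|P_r|\le(\sum x_j^2)^{r/2}\le(CU/\sqrt\ell)^r$. So $|P_r|\le R^r$ for all $r$, where
\[
 R=CU\max\big((\ell|\omega_2|)^{-1},\ell^{-1/2}\big)\le1 .
\]
Hence $|e_k|\le R^k\le R^4$. The integral of $R^4$ over the range of $\omega_2$ is at most $CU^4(U^{-18}\ell^{-1}+\ell^{-2})\le C/(UD_I)$.
\end{proof}

Since $h$ was arbitrary, we can move away from the centre by tilting.

\begin{prop}\label{prop:local}
There is an absolute $\kappa_0>0$ such that, for all $z,z'\in\cL_I$ of norm at most $\kappa_0\sqrt U$ and all $0\le r\le\kappa_0\sqrt U$,
\begin{gather}
 cD_I^{-1}e^{-\|z\|^2}\le f_I(z)\le CD_I^{-1},\label{eq:size}\\
 \Big|\log\frac{f_I(z)}{f_I(z')}+\frac{\|z\|^2-\|z'\|^2}2\Big|\le\frac C{\sqrt U}\big(1+\|z\|^2+\|z'\|^2\big)\big(1+\|z-z'\|\big),\label{eq:ratio}\\
 \Q(\|z_I\|\ge r)\le Ce^{-r^2/8}.\label{eq:chernoff}
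\end{gather}
\end{prop}

\begin{proof}
Let $\psi(x)=\log(1+e^x)$ and $\Psi(\theta)=\int_I\big(\psi(h+\theta)-\psi(h)-\theta p\big)$ for $\theta\in\cA_I$. This convex function vanishes at $0$ together with its gradient. Since $|\psi''(h+\theta)-v|\le v|\theta|e^{|\theta|}$, \eqref{eq:logconc} and \eqref{eq:theta} give
\[
 \nabla^2\Psi(\theta)=\mathrm{Id}+O(\|\theta\|/\sqrt U)\qquad\text{for }\|\theta\|\le c\sqrt U .
\]
This Hessian is the scalar product attached to $\tilde h=h+\theta$. So the quantities $\tilde V_I,\tilde D_I$ attached to $\tilde h$ equal $V_I,D_I$ up to factors $1+O(\|\theta\|/\sqrt U)$. By the midpoint rule and \eqref{eq:beta}, $\sum_{j\in I}\psi(h(j))$ differs from $\int_I\psi(h)$ by at most $\int_I|(\psi\circ h)''|=\beta^2U\le1/U$, and the same argument applies to $\tilde h$. On configurations in $I$ we therefore have
\begin{equation}\label{eq:tilt}
 \frac{d\Q_{\tilde h}}{d\Q_h}=\exp\big(\langle z_I,\theta\rangle-\Psi(\theta)+O(1/U)\big).
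\end{equation}
In particular $\E_\Q e^{\langle z_I,\theta\rangle}\le Ce^{\|\theta\|^2}$. Chernoff's bound in each coordinate gives \eqref{eq:chernoff}.

Let $z\in\cA_I$ with $\|z\|\le\kappa_0\sqrt U$. By the contraction principle, $\nabla\Psi(\theta)=z$ has a solution with $\|\theta\|\le2\|z\|$, and $\theta=z+O(\|z\|^2/\sqrt U)$. The Legendre transform $\Psi^*(z)=\langle z,\theta\rangle-\Psi(\theta)$ has gradient $\theta$. Hence
\[
 0\le\Psi^*(z)\le\|z\|^2,\qquad\nabla\big(\Psi^*(z)-\tfrac12\|z\|^2\big)=O(\|z\|^2/\sqrt U).
\]
For this $\theta$, the event $\{z_I=z\}$ is the event $\{\tilde z_I=0\}$ attached to $\tilde h$. If $z\in\cL_I$, then \eqref{eq:tilt} and Lemma~\ref{lem:centre} for $\tilde h$ yield
\[
 \log f_I(z)=-\Psi^*(z)-\log\big((2\pi)^{d/2}D_I\big)+O\big((1+\|z\|)/\sqrt U\big).
\]
Both \eqref{eq:size} and \eqref{eq:ratio} follow.
\end{proof}

\section{Fluctuations}\label{sec:fluct}

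We return to the function $h$ of Section~\ref{sec:shape}. Note first that
\begin{equation}\label{eq:var}
 \Var G(t)\asymp\sigma^2(t).
\end{equation}
Indeed, let $S$ be the one of $[-a,t]$, $[t,b]$ with $\int_Sv=\sigma^2(t)$. Then $\Var G(t)=4\min_{\theta\in\cA_J}\|\one_S-\theta\|^2\le4\sigma^2(t)$. Lemma~\ref{lem:affine}(ii) for $J\setminus S$ gives $\|\one_S-\theta\|^2\ge\|(1-\theta)\one_S\|^2+c\|\theta\one_S\|^2\ge c\sigma^2(t)$.

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ with the following property. For all $a,b\ge1$, in the grand-canonical ensemble with any $q>0$ and in the microcanonical ensemble with any $0<N<ab$, the processes $X$ and $G$ can be defined on one probability space so that, for all $x\ge0$,
\[
 \pr\Big(\exists t\in J:\ |X(t)-L(t)-G(t)|>C\log\big(2+\sigma^2(t)\big)+x\Big)\le Ce^{-cx}.
\]
\end{thm}

The logarithm is needed in every box and at every scale of the variance.

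\begin{thm}\label{thm:lower}
There are absolute constants $c,C,s_0>0$ with the following property. In either ensemble, let $s_0\le s\le V$. Let $\Gamma$ be a Gaussian process, with arbitrary mean and covariance, defined on the same space as $X$. Then
\[
 \pr\Big(\max_{t\in J\cap\mathbb Z,\ \sigma^2(t)\le s}|X(t)-\Gamma(t)|\le c\log s\Big)\le\frac34 .
\]
If $\Gamma$ has the law of $L+G$, this probability is at most $Cs^{-c}$.
\end{thm}

\subsection{Splitting a block}

Let $V_0$ be a large absolute constant. Since $v\le1/4$, a block $I$ with $V_I\ge V_0$ can be cut into a left block $I'$ and a right block $I''$ with $V_{I'},V_{I''}\in[V_I/3,2V_I/3]$. We fix such a cut for each $I$. Let $\cW_I$ be the orthogonal complement of $\cA_I$ in $\cA_{I'}\oplus\cA_{I''}$; it has dimension $d$. Since $z_I=\Pi_I(z_{I'}+z_{I''})$, we can write
\[
 z_{I'}+z_{I''}=z_I+w_I,\qquad w_I\in\cW_I .
\]
There is an absolute $\gamma<1$ such that
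\begin{equation}\label{eq:contract}
 \|\theta\one_{I'}\|\le\gamma\|\theta\|\quad(\theta\in\cA_I),\qquad\|w\one_{I'}\|\ge c\|w\|\quad(w\in\cW_I),
\end{equation}
and likewise for $I''$. The first inequality is Lemma~\ref{lem:affine}(ii) for $S=I''$. For the second, let $\theta\in\cA_I$ agree with $w$ on $I''$. Then $\langle w,\theta\rangle=0$ and the same lemma give $\|w\one_{I''}\|^2\le\|w\one_{I'}\|\,\|\theta\|\le C\|w\one_{I'}\|\,\|w\one_{I''}\|$.

\begin{prop}\label{prop:split}
There is an absolute $\kappa>0$ such that the following holds if $V_0$ is large enough. Let $V_I\ge V_0$, $z\in\cL_I$ and $\|z\|\le\kappa\sqrt{V_I}$. Under $\Q(\,\cdot\mid z_I=z)$, the vector $w_I$ can be coupled with a standard Gaussian vector $\xi$ of $\cW_I$ so that, with probability at least $1-Ce^{-cV_I}$,
\begin{equation}\label{eq:tusnady}
 \|w_I-\xi\|\le\frac C{\sqrt{V_I}}\big(1+\|z\|^2+\|\xi\|^2\big).
\end{equation}
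\end{prop}

\begin{proof}
Let $U=V_I$ and $r=\kappa_1\sqrt U$. We choose $\kappa_1$ small, then $\kappa$ much smaller, then $V_0$ large. We first show that
\begin{equation}\label{eq:tail}
 \Q\big(\|w_I\|\ge r/2\mid z_I=z\big)\le Ce^{-cU}.
\end{equation}
On the event $\{z_I=z,\ \|w_I\|\ge r/2\}$, both $\|z_{I'}\|$ and $\|z_{I''}\|$ are at least $cr$, by \eqref{eq:contract}. By \eqref{eq:chernoff}, each of these two events has probability at most $Ce^{-c\kappa_1^2U}$. On the other hand $f_I(z)\ge ce^{-\kappa^2U}/D_I$. If $I$ is not sparse, then $D_I\le U^7$ and \eqref{eq:tail} follows.

Let $I$ be sparse. For a block $S\subset I$ and a value $\tau$ with first coordinate $k\ge1$, removing one up-step gives
\[
 k\,\Q(T_S=\tau)=\sum_{j\in S}\Q(T_S=\tau,\ \eta_j=1)\le\sum_{j\in S}x_j\,\Q\big(T_S=\tau-(1,j)\big)\le\frac{CU}\ell ,
\]
because the last events are disjoint. When $z_I=z$, the number of up-steps in $I$ is $\int_Ip+\langle z,\one_I\rangle\ge(1-\kappa)U>0$, so one of the two halves contains an up-step. Conditioning on the other half, we obtain
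\[
 \Q(z_I=z,\ \|w_I\|\ge r/2)\le Ce^{-c\kappa_1^2U}\,U/\ell .
\]
Since $D_I=U\ell$, this proves \eqref{eq:tail} in the sparse case too.

Given $z_I=z$, the vector $w_I$ lies in the affine lattice of those $w\in\cW_I$ for which $(z+w)\one_{I'}\in\cL_{I'}$. For such $w$ we also have $(z+w)\one_{I''}\in\cL_{I''}$, because $T_{I''}=T_I-T_{I'}$. The probability of $w$ is proportional to
\[
 f_{I'}\big((z+w)\one_{I'}\big)\,f_{I''}\big((z+w)\one_{I''}\big),
\]
and the squared norms of the two arguments add up to $\|z\|^2+\|w\|^2$. By \eqref{eq:contract}, this lattice has a fundamental cell of diameter $O(U^{-1/2})$. Spread the mass of each lattice point uniformly over its cell, and call $\hat w$ the resulting vector, so that $\|\hat w-w_I\|=O(U^{-1/2})$.

Identify $\cW_I$ with $\mathbb R^d$ by an orthonormal basis. For $\kappa_1$ small, \eqref{eq:ratio} applies in $I'$ and $I''$ for all cells meeting the cube $[-r,r]^d$. It shows that on this cube the density of $\hat w$ is $e^{-|u|^2/2+g(u)}$, where
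\[
 |g(u)-g(u')|\le\frac M{\sqrt U}\big(1+\|z\|^2+|u|^2+|u'|^2\big)\big(1+|u-u'|\big),
\]
and $M$ does not depend on $\kappa$ or $\kappa_1$. With our order of choices, Lemma~\ref{lem:quantile} of the appendix applies to the law of $\hat w$ conditioned on the cube, with $\eps=M/\sqrt U$ and $\Lambda=1+\|z\|^2$. By \eqref{eq:tail}, this conditioning changes the law by at most $Ce^{-cU}$ in total variation. Finally $\pr(\|\xi\|>r/4)\le e^{-cU}$.
\end{proof}

\subsection{The coupling and proof of Theorem \ref{thm:main}}

Start from $J$ and cut every block with $V_I\ge V_0$, recursively. This gives a finite binary tree. The spaces $\cW_I$ of its internal blocks are orthogonal to each other and to $\cA_J$. By \eqref{eq:cond}, given the $z_I$ for the blocks of a subdivision of $J$, the configurations in these blocks are independent with laws $\Q(\,\cdot\mid z_I)$.

We may thus sample $\pr$ as follows. Put $z_J=0$ and visit the internal blocks, parents first. At $I$, draw $(w_I,\xi_I)$ from the coupling of Proposition~\ref{prop:split} if $\|z_I\|\le\kappa\sqrt{V_I}$, and from the independent coupling otherwise. This determines $z_{I'}$ and $z_{I''}$. At the end, sample the steps in each leaf given its $z_I$.

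Each $\xi_I$ is standard Gaussian given the past, so the $\xi_I$ are independent. We complete them to an isonormal process $W$, with $W(f)=\langle\xi_I,f\rangle$ for $f\in\cW_I$, and this defines $G$. Say that $I$ \emph{fails} if $\|z_I\|\le\kappa\sqrt{V_I}$ but \eqref{eq:tusnady} does not hold. This has probability at most $Ce^{-cV_I}$.

Fix $s\ge1$ and $x\ge0$, and put $y=x+\log(2+s)\ge1$. We shall prove
\begin{equation}\label{eq:window}
 \pr\Big(\sup_{\sigma^2(t)\le s}|X(t)-L(t)-G(t)|>Cy\Big)\le Ce^{-x}.
\end{equation}
Theorem~\ref{thm:main} follows by applying this to the pairs $(2^k,x+k)$, $k\ge0$, and summing.

For a block $I$ and $t\in I$, let $r_{I,t}=\chi_t\one_I-\Pi_I\chi_t$. The process $W(\chi_t\one_I)$ is a Brownian motion run up to time $V_I$. The vectors $\Pi_I\chi_t$ have norm at most $\sqrt{V_I}$ and lie in a space of dimension $d$. Therefore
\begin{equation}\label{eq:gaussrem}
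 \pr\Big(\sup_{t\in I}|W(r_{I,t})|>C\sqrt{V_Iy}\Big)\le Ce^{-y}.
\end{equation}
Let $K\ge V_0$ be a large absolute constant, to be fixed in Case 2.

\medskip\noindent\textbf{Case 1:} $V<Ky$.
The process $G$ is controlled by \eqref{eq:gaussrem} with $I=J$. To bound $X-L$ we may assume $\beta\ge0$. Both $X$ and $L$ are $1$-Lipschitz and lie above $|t|$, so $|X-L|\le\max(X(0),L(0))$. Now $X(0)/2$ is the side of the largest square in the diagram, so $X(0)\le2\min(a,b,\sqrt{|\lambda|})$. The analogous bound holds for $L$. Lemma~\ref{lem:V} gives $L(0)\le CV$, and it gives $X(0)\le CV$ unless $d=1$ and $1/\beta<\min(a,b)$. In that case $V\asymp1/\beta$, and for $k\ge5/\beta$,
\[
 \pr(|\lambda|\ge k^2)\le e^{-\beta k^2/2}\prod_{i\ge1}(1-q^{i/2})^{-1}\le\exp\Big(-\frac{\beta k^2}2+\frac{\pi^2}{3\beta}\Big)\le e^{-k}.
\]
Taking $k=5/\beta+y$ proves \eqref{eq:window}.

\medskip\noindent\textbf{Case 2:} $V\ge Ky$.
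Call \emph{terminal} the maximal blocks of the tree with $V_I<Ky$. They tile $J$ and satisfy $V_I\ge Ky/3\ge1$, so at most $2(s+2)$ of them meet $\{\sigma^2\le s\}$. It suffices to prove the bound on one terminal block, with exceptional probability $Ce^{-y}$.

Let $J=I_0\supset I_1\supset\dots\supset I_n$ be the branch leading to it, and write $V_{(k)},z_k,w_k,\xi_k$ for the objects attached to $I_k$. The ratios $V_{(k+1)}/V_{(k)}$ lie in $[1/3,2/3]$, and $V_{(n-1)}\ge Ky$. So for $K$ large, outside an event of probability $Ce^{-y}$, no $I_k$ with $k<n$ fails and
\[
 \|\xi_k\|^2\le2(y+\log V_{(k)})\qquad(k<n).
\]
We work outside that event. With $\gamma_1=(1+\gamma)/2$, we claim that for $k\le n$,
\begin{equation}\label{eq:zk}
 \|z_k\|\le\sum_{i<k}\gamma_1^{k-1-i}(1+2\|\xi_i\|)\le C\sqrt{y+\log V_{(k)}} .
\end{equation}
The second inequality follows from $V_{(i)}\le3^{k-i}V_{(k)}$, with $C$ independent of $K$. The first holds for $k=0$; assume it for some $k<n$. If $K$ is large, then $(y+\log V_{(k)})/V_{(k)}$ is as small as we wish, and hence so are $\|z_k\|/\sqrt{V_{(k)}}$ and $\|\xi_k\|/\sqrt{V_{(k)}}$. Thus \eqref{eq:tusnady} holds at $I_k$, and it implies
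\[
 \|w_k\|\le1+2\|\xi_k\|+(\gamma_1-\gamma)\|z_k\| .
\]
Since $z_{k+1}=(z_k+w_k)\one_{I_{k+1}}$, \eqref{eq:contract} gives $\|z_{k+1}\|\le\gamma_1\|z_k\|+1+2\|\xi_k\|$. This proves \eqref{eq:zk}. We also get $\|z_n\|\le\sqrt{V_{(n)}}$ for $K$ large, and we now fix $K$.

Let $t\in I_n$ with $\sigma^2(t)\le s$. The function $\chi_t$ is almost everywhere constant on the sibling of $I_{k+1}$, so $r_{I_k,t}-r_{I_{k+1},t}$ is the projection of $\chi_t$ onto $\cW_{I_k}$. Summing over $k$ and using $z_J=0$, we find
\begin{equation}\label{eq:decomp}
 \frac{X(t)-L(t)-G(t)}2=\sum_{k<n}\langle w_k-\xi_k,\chi_t\rangle+\int r_{I_n,t}\,(\eta-p)-W(r_{I_n,t}).
\end{equation}
The last term is controlled by \eqref{eq:gaussrem}.

For the middle term, note that $p$ varies by $|\beta|V_{(n)}\le\frac23|\beta|V\le\frac23$ on $I_n$. So either $p\le5/6$ on $I_n$, or $1-p\le5/6$ on $I_n$. In the first case, $\int_{I_n}p\le6V_{(n)}$ and $\int_{I_n}\eta\le6V_{(n)}+\|z_n\|\sqrt{V_{(n)}}\le7V_{(n)}$. In the second case the same holds for $1-p$ and $1-\eta$. Hence $|\int_{I_n}\chi_t(\eta-p)|\le7V_{(n)}$. As $|\langle z_n,\chi_t\rangle|\le V_{(n)}$, the middle term is at most $8Ky$ in absolute value.

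It remains to bound the sum. An element $w\in\cW_{I_k}$ is supported in $I_k$ and orthogonal to the constants, so $|\langle w,\chi_t\rangle|\le\|w\|\min(V_{(k)},s)^{1/2}$. Put $\delta_k=\min(1,s/V_{(k)})^{1/2}$, so that $\sum_k\delta_k\le C\log(2+s)$. By \eqref{eq:tusnady}, \eqref{eq:zk} and the Cauchy--Schwarz inequality, the sum in \eqref{eq:decomp} is bounded in absolute value by
\[
 C\sum_{k<n}\delta_k\big(1+\|z_k\|^2+\|\xi_k\|^2\big)\le C\,\Sigma,\qquad\Sigma=\sum_{i<n}\delta_i'\,(1+\|\xi_i\|^2),\qquad\delta_i'=\sum_{i\le k<n}\gamma_1^{k-i}\delta_k .
\]
The $\delta'_i$ are deterministic and bounded by $C$, and their sum is at most $C\log(2+s)$. The $\xi_i$ are independent, so $\E e^{c\Sigma}\le(2+s)^C$, whence $\pr(\Sigma>Cy)\le e^{-y}$. This proves \eqref{eq:window} and Theorem~\ref{thm:main}.\qed

\subsection{Optimality and proof of Theorem \ref{thm:lower}}

As in B\'artfai's argument for random walks \cite{Bartfai}, we look at extreme increments over blocks of logarithmic variance. Let $\mu=\eps\log s$, where $\eps\le1/40$ is a small absolute constant, and let $s_0$ be large in terms of $\eps$.

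The initial segment of $J$ with $\int v=s/4$ lies in $\{\sigma^2\le s\}$ and in the left half $J'$. On a subinterval of it with $\int v\ge s/8$, the function $h$ has constant sign. Exchanging up-steps and down-steps if needed, assume $h\le0$ there, so that $v\le p\le2v$. This subinterval contains $n=\lceil\sqrt s\rceil$ non-overlapping blocks $S_i=[t_i,t_i']$ with $\mu\le\int_{S_i}p\le\mu+1$. Put
\[
 \nu_i=\sum_{j\in S_i}\eta_j\ge0,\qquad Y_i=\tfrac12\big(\Gamma(t_i')-\Gamma(t_i)+t_i'-t_i\big).
\]
With $c=\eps/8$, the event in the theorem is contained in $\mathcal E=\{\max_i|Y_i-\nu_i|\le\mu/8\}$.

\emph{The process $L+G$.} Here the vector $(Y_i)$ has the law of $\big(\int_{S_i}p+W(\one_{S_i})-W(\Pi_J\one_{S_i})\big)$. Outside an event of probability $e^{-\mu/2}$, we have $|W(\theta)|\le\sqrt\mu\,\|\theta\|$ for all $\theta\in\cA_J$, and then $|W(\Pi_J\one_{S_i})|\le\mu+1$ for all $i$. The $W(\one_{S_i})$ are independent, with variance at least $\mu/2$. Each is less than $-3\mu$ with probability at least $e^{-10\mu}\ge s^{-1/4}$, and this then forces $Y_i\le2-\mu$. On $\mathcal E$ all $Y_i$ are at least $-\mu/8$. Hence $\pr(\mathcal E)\le e^{-\mu/2}+\exp(-s^{1/4})$.

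\emph{A general Gaussian process.} For an event $\mathcal F$ determined by the steps in $J'$, we have
\begin{equation}\label{eq:compare}
 \pr(\mathcal F)\le C\,\Q(\mathcal F)+Ce^{-cV}.
\end{equation}
Indeed, by \eqref{eq:tail} with $z=0$ we may restrict to $\|z_{J''}\|\le\kappa_1\sqrt V/2$. There $f_{J''}\le C/D_{J''}\le C/D_J\le Cf_J(0)$, by \eqref{eq:size} and Lemma~\ref{lem:affine}(ii).

Under $\Q$ the $\nu_i$ are independent, with mean $\mu+O(1)$, variance at most the mean, and $\Q(\nu_i=0)\ge e^{-3\mu}$. So \eqref{eq:compare} shows that each of the following events has $\pr$-probability at least $7/8$:
\begin{enumerate}
\item[(a)] $|\nu_i-\mu|\le\mu/8$, for any given $i$;
\item[(b)] $\nu_i=0$ for some $i$ in any given set of $\lceil e^{4\mu}\rceil$ indices.
\end{enumerate}
Suppose that $\pr(\mathcal E)>3/4$. By (a), the median $\E Y_i$ of $Y_i$ satisfies $|\E Y_i-\mu|\le\mu/4$. The centred Gaussian variables $Z_i=\E Y_i-Y_i$ thus satisfy $\max_iZ_i\le2\mu$ on $\mathcal E$. This bounds their standard deviations by $C\mu$, and Gaussian concentration around the median gives $\E\max_iZ_i\le C\mu$.

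Sudakov's inequality \cite[Section~3.3]{LT} states that $k$ centred jointly Gaussian variables at mutual $L^2$ distances at least $r$ have expected maximum at least $cr\sqrt{\log k}$. So the $Z_i$ are covered by at most $s^{1/4}$ balls of radius $r=C\mu/\sqrt{\log s}$ centred at some of them. One ball, with centre $Z_{i_0}$, contains at least $s^{1/4}$ of them. Choose a set $\mathcal I$ of $\lceil e^{4\mu}\rceil$ indices in that ball. Then
\[
 \E\max_{i\in\mathcal I}|Z_i-Z_{i_0}|\le Cr\sqrt\mu\le C\sqrt\eps\,\mu .
\]
With probability at least $1/2$, the event $\mathcal E$ occurs together with (a) for $i_0$ and (b) for $\mathcal I$. Then $Z_{i_0}\le\mu/2$, while $Z_i\ge5\mu/8$ for some $i\in\mathcal I$. So the last expectation is at least $\mu/16$, a contradiction if $\eps$ is small.\qed

\subsection{Limit theorems}

\begin{cor}\label{cor:rate}
In either ensemble, let $V$ exceed a large absolute constant. For the uniform norm on $J$, the L\'evy--Prokhorov distance and the Wasserstein distance $W_1$ between the laws of $(X-L)/\sqrt V$ and $G/\sqrt V$ are both $\asymp(\log V)/\sqrt V$.
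\end{cor}

\begin{proof}
Use Theorem~\ref{thm:main}, Theorem~\ref{thm:lower} with $s=V$, and Strassen's description of the L\'evy--Prokhorov distance by couplings.
\end{proof}

The setting of \cite{BBE} is $d=1$, $a+b=2n$, $a/2n\to\rho\in(0,1)$ and $\beta=c_*/n$ with $c_*$ fixed. Then $V$ is of order $n$. In the notation of that paper,
\[
 L(2ns-a)=a+2nL_{a/2n,\,c_*}(s),\qquad G(2ns-a)=2\sqrt n\,f(s)Y_s ,
\]
with $f$ evaluated at the ratio $a/2n$. So Theorem~\ref{thm:main} contains \cite[Theorem~2]{BBE}, and with this centring and this $f$ the exact rate is $(\log n)/\sqrt n$. We can also say exactly how far Gaussian behaviour extends.

\begin{cor}\label{cor:iff}
Consider any sequence of boxes, of parameters $q$ or $N$, and of interior points $t\in J$.
\begin{enumerate}
\item[(i)] In either ensemble, $(X(t)-L(t))/\sqrt{\Var G(t)}$ converges in law to a standard Gaussian variable if and only if $\sigma^2(t)\to\infty$.
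\item[(ii)] In the grand-canonical ensemble, $(X-L)\circ u^{-1}/(2\sqrt V)$ converges in law in $C[0,1]$ to the Brownian bridge if and only if $a\to\infty$, $b\to\infty$ and $q\to1$.
\end{enumerate}
\end{cor}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:main}, \eqref{eq:var} and Lemma~\ref{lem:V}. Conversely, $X(t)$ lies in a union of two translates of $2\mathbb Z$. If the normalizing factor stays bounded along a subsequence, the normalized variable has a bounded number of possible values in $[-1,1]$, and so has no non-degenerate Gaussian limit. For (ii), apply this at $t=u^{-1}(1/2)$.
\end{proof}

The next result involves all scales of $\sigma^2$ at once, so it needs the local form of the error. The deduction is the usual one for weighted empirical processes \cite{CCHM}.

\begin{cor}\label{cor:gumbel}
In either ensemble, let $V\to\infty$, and put
\[
 T=\log V,\qquad M=\sup_{\sigma^2(t)\ge1}\frac{|X(t)-L(t)|}{2\sqrt{Vu(t)(1-u(t))}} .
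\]
Then for every real $x$,
\[
 \pr\Big(\sqrt{2\log T}\,M-2\log T-\tfrac12\log\log T+\tfrac12\log\pi\le x\Big)\longrightarrow\exp(-2e^{-x}).
\]
\end{cor}

\begin{proof}
In the time $\tau=\frac12\log\frac u{1-u}$, the process $Y=W(\chi_t-u(t))/\sqrt{Vu(1-u)}$ is the stationary Ornstein--Uhlenbeck process with covariance $e^{-|\tau-\tau'|}$. The set $\{\sigma^2\ge1\}$ becomes an interval of length $T+o(1)$. For the maximum of $|Y|$ over such an interval, the stated limit is a theorem of Darling and Erd\H os \cite{DE}.

By Lemma~\ref{lem:affine}(i) with $k=4$ and H\"older's inequality, a unit vector $\theta\in\cA_J$ orthogonal to the constants satisfies $|\langle\theta,\chi_t\rangle|\le C\sigma(t)(\sigma^2(t)/V)^{1/4}$. Together with Theorem~\ref{thm:main}, this shows that the ratio defining $M$ differs from $|Y|$ by at most
\[
 \Xi\cdot\Big(\frac{\log(2+\sigma^2(t))}{\sigma(t)}+\Big(\frac{\sigma^2(t)}V\Big)^{1/4}\Big),
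\]
where $\Xi$ is bounded in probability and does not depend on $t$. On $\{T\le\sigma^2\le V/T\}$ this is $O(\Xi\,T^{-1/4})$, which is negligible. On the rest of $\{\sigma^2\ge1\}$ it is $O(\Xi)$. That rest consists of three intervals of $\tau$-length $O(\log T)$, on which $\max|Y|$ is of order at most $\sqrt{\log\log T}$ in probability. So, with probability tending to one, it affects neither supremum.
\end{proof}

\section{The unbounded case}\label{sec:unbounded}

We now allow $a$ or $b$, or both, to be infinite, with $q<1$ if $d=1$ and $N\ge1$ if $d=2$. The definitions of $h,L,V,\sigma^2$ and $G$ make sense for $\beta>0$, with $q^\infty=0$. We still define $\cN(\beta)$ as the area below the limit curve. If, say, $b=\infty$, it equals $-\beta^{-1}\int_0^a\log F_a$, which is continuous and decreases strictly from $\infty$ to $0$.

\begin{thm}\label{thm:infinite}
Theorems~\ref{thm:main} and~\ref{thm:lower} and Corollaries~\ref{cor:rate}--\ref{cor:gumbel} hold for infinite boxes.
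\end{thm}

\begin{proof}
Use the boxes with sides $\min(a,n)$, $\min(b,n)$ and the same $q$ or $N$, and let $n\to\infty$. The law of the diagram converges in total variation. The decreasing functions $\cN_n$ converge pointwise to $\cN$ on $(0,\infty)$, so $\beta_n\to\beta$ and $\alpha_n\to\alpha$. By dominated convergence, $L_n$, $\sigma_n^2$ and the covariance of $G_n$ converge pointwise.

Take a subsequential limit of the joint laws of $(X_n(t),G_n(t))$, $t$ rational, given by Theorem~\ref{thm:main}. It is a coupling of the continuous processes $X$ and $G$. The variables $|X_n(t)-L_n(t)-G_n(t)|-C\log(2+\sigma_n^2(t))$ converge jointly in law, and the event that one of them exceeds $x$ is open in the product topology. So the bound of Theorem~\ref{thm:main} passes to the limit.

Inequality \eqref{eq:compare} also passes to the limit for events determined by finitely many steps in $\{u\le1/4\}$, which is all that the proof of Theorem~\ref{thm:lower} needs. Lemmas~\ref{lem:V} and~\ref{lem:affine} and the proofs of the corollaries are unchanged.
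\end{proof}

For $a=b=\infty$ we obtain Vershik's curve:
\[
 L(t)=\frac2\beta\log\Big(2\cosh\frac{\beta t}2\Big),\qquad V=\frac1\beta,\qquad\sigma^2(t)=\frac1{\beta(1+e^{\beta|t|})} .
\]
When $d=1$, $\cosh(\beta t/2)G(t)$ is the stationary Ornstein--Uhlenbeck process with covariance $\beta^{-1}e^{-\beta|t-s|/2}$. When $d=2$, we have $\beta=\pi/\sqrt{6N}$. The whole boundary of a uniform partition of $N$ can therefore be coupled within $O(\log N)$ of a Gaussian process, and this order is optimal. Its value at $t$ is asymptotically Gaussian, in the sense of Corollary~\ref{cor:iff}, exactly when $\frac12\log N-\pi|t|/\sqrt{6N}\to+\infty$.

\section{Appendix: A Quantile Coupling}

The following lemma is a variant of the quantile inequalities of \cite{KMT,Einmahl,Zaitsev}. We prove it in the form used above.

\begin{lem}\label{lem:quantile}
There is an absolute $c_0>0$ such that the following holds. Let $d\in\{1,2\}$, $r\ge1$, $\Lambda\ge1$ and $e^{-r^2/8}\le\eps\le c_0\min(1/r,r/\Lambda)$. Let $w$ have a density proportional to $e^{-|u|^2/2+g(u)}$ on $[-r,r]^d$, where
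\[
 |g(u)-g(u')|\le\eps\big(\Lambda+|u|^2+|u'|^2\big)\big(1+|u-u'|\big).
\]
Then there is a standard Gaussian vector $\xi$, which is a function of $w$, such that $|w-\xi|\le C\eps(\Lambda+|\xi|^2)$ whenever $|\xi|\le r/4$.
\end{lem}

\begin{proof}
Let $\varphi$ and $\Phi$ be the density and distribution function of a standard Gaussian variable $Z_0$.

\emph{Step 1.} We show that there are absolute $K,c_1>0$ with the following property. Suppose $e^{-r^2/8}\le\eps\le\delta\le c_1r$ and $\eps r\le c_1$. Let $w$ be a real variable with distribution function $F$ and density proportional to $\varphi e^g$ on $[-r,r]$, where
\[
 |g(u)|\le H(u):=\delta(1+\delta+|u|)+\eps|u|^3 .
\]
Then $\xi=\Phi^{-1}(F(w))$ satisfies $|w-\xi|\le K(\delta+\eps\xi^2)$ whenever $|\xi|\le r/4$.

Let $|y|\le r/2$. Conditionally on $Z_0\ge y$, the variable $(|Z_0|-|y|)_+$ is stochastically smaller than the unconditioned $|Z_0|$. In particular $\pr(Z_0>r\mid Z_0\ge y)\le e^{-r^2/8}\le\eps$. Let $Z$ be $Z_0$ conditioned on $[y,r]$, and $Y=(|Z|-|y|)_+$. Then $Y\le r$, $Y$ is still dominated by $|Z_0|$, and $H(Z)\le4H(y)+\delta Y+4\eps Y^3$. For $c_1\le1/32$,
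\[
 \E e^{2\delta Y}\le e^{C\delta(1+\delta)},\qquad\E e^{8\eps Y^3}\le1+8\eps\,\E\big[Y^3e^{8c_1Y^2}\big]\le1+C\eps .
\]
The Cauchy--Schwarz inequality gives $\E e^{H(Z)}\le e^{CH(y)}$, and then Jensen's inequality gives $\E e^{-H(Z)}\ge e^{-CH(y)}$. With the symmetric estimates on $[-r,y]$, we get
\begin{equation}\label{eq:halves}
 \int_y^r\varphi e^{\pm H}=(1-\Phi(y))e^{O(H(y))},\qquad\int_{-r}^y\varphi e^{\pm H}=\Phi(y)e^{O(H(y))}.
\end{equation}
Hence $\log\frac{F}{1-F}(y)=\Theta(y)+O(H(y))$, where $\Theta=\log\frac\Phi{1-\Phi}$ satisfies $\Theta'(y)\ge c(1+|y|)$.

Let $|\xi|\le r/4$ and $\Delta=K(\delta+\eps\xi^2)$, with $K\ge1$. If $c_1\le1/(8K)$, then $\Delta\le r/4$, and
\[
 |\Theta(\xi\pm\Delta)-\Theta(\xi)|\ge c\Delta(1+|\xi|+\Delta),\qquad H(\xi\pm\Delta)\le\Big(\frac4K+c_1\Big)\Delta(1+|\xi|+\Delta).
\]
For $K$ large it follows that $F(\xi-\Delta)\le\Phi(\xi)\le F(\xi+\Delta)$, that is, $|w-\xi|\le\Delta$.

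\emph{Step 2.} In the setting of the lemma, normalize $g(0)=0$. Then $|g(u)|\le\sum_iH(u_i)$, where $H$ is formed with the parameters $(C\eps,C\eps\Lambda)$ in place of $(\eps,\delta)$. For $c_0$ small, Step 1 settles the case $d=1$.

If $d=2$, integrate out $u_2$ using \eqref{eq:halves} at $y=0$. This shows that $w_1$ satisfies the hypothesis of Step 1, with a larger $C$. We obtain $\xi_1$ with $|w_1-\xi_1|\le C\eps(\Lambda+\xi_1^2)$ when $|\xi_1|\le r/4$. Since $\eps^2\Lambda\le c_0^2$ and $\eps r\le c_0$, we then also have $w_1^2\le C(\Lambda+\xi_1^2)$.

For every value of $w_1$, the function $g(w_1,\cdot)-g(w_1,0)$ satisfies the hypothesis of Step 1 with the parameters $(C\eps,C\eps(\Lambda+w_1^2))$. Apply Step 1 to the conditional law of $w_2$. It gives a standard Gaussian variable $\xi_2$, independent of $w_1$, with $|w_2-\xi_2|\le C\eps(\Lambda+w_1^2+\xi_2^2)$ when $|\xi_2|\le r/4$. The vector $\xi=(\xi_1,\xi_2)$ has the required property.
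\end{proof}

\end{document}
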